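# On the Optimal Robustness of Vector Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rule that aggregates $n$ vectors, $f$ of them malicious, has *robustness coefficient* $\kappa$ if its squared distance to the honest average is at most $\kappa$ times the honest variance. Every rule has $\kappa\ge f/(n-2f)$, and known upper bounds are larger by at least a constant factor. We prove that $f/(n-2f)$ is the exact optimum, for all $n$, $f$ and all dimensions. This remains true when the variance is replaced by the largest eigenvalue of the honest covariance. The optimal rule is an equilibrium of unit forces, like the geometric median, but with one extra dimension and a norm skewed by the data. Its coefficient can be approached arbitrarily closely in polynomial time. As consequences, we reach the known impossibility thresholds for heterogeneous Byzantine learning and for robust gossip.

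## 1 INTRODUCTION

A server that trains a model with many workers would like to average their gradients. If some workers are malicious, it must approximate the average of the others without knowing who they are. The standard measure of success is the robustness coefficient (Allouah et al., 2023a; Bareilles et al., 2026). It controls both the final error of training and the number of attackers that training survives.

With $n$ workers and $f<n/2$ attackers, every rule has coefficient at least
$$\kappa_0\triangleq\frac{f}{n-2f}.$$
Known rules fall short of this value. For instance, the guarantee of the trimmed mean is $6\kappa_0(1+\kappa_0)$ (Allouah et al., 2023a). For the stronger *spectral* coefficient, which does not charge the variance of every coordinate, the exponential-time rule SMEA guarantees $4\kappa_0(1+\kappa_0)$ (Allouah et al., 2023b). To our knowledge, the optimal value was open for both notions.

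**Contributions.** We first compute the exact coefficient of the geometric median. It equals $\kappa_0$ only when $n=2f+1$.

Our main result is a rule whose spectral coefficient, and hence whose ordinary coefficient, is exactly $\kappa_0$. High dimension therefore costs nothing, not even a constant.

We then show how to reach $(1+\eta)\kappa_0$ efficiently. For the ordinary coefficient, the time is nearly linear when $f/n$ is bounded away from $1/2$. For the spectral coefficient, it is polynomial.

Finally, we close two constant-factor gaps on the number of tolerable attackers.

**Background.** El-Mhamdi, Farhadkhani, Guerraoui and Hoang (2023) analyze the geometric median as the point where voters' unit forces cancel. They also show that skewing the norm, according to a second-order statistic of the votes, reshapes what a manipulator can achieve. Their subject is strategyproofness. In Theorem 1, we apply the first idea to worst-case accuracy, which they do not optimize. Our optimal rule can also be read as a balance of unit forces under a skewed norm.

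**Roadmap.** Section 2 defines the coefficients. Section 3 gives the lower bound and treats the geometric median. Section 4 presents the optimal rule, Section 5 its computation, and Section 6 the applications. Sections 7 and 8 discuss related work and conclude. Complete proofs are in the appendices.

## 2 MODEL

There are $n$ voters with vectors $x_1,\dots,x_n\in\mathbb R^d$. We fix an integer $1\le f<n/2$ and write $h\triangleq n-f$. The letter $S$ denotes a set of $h$ voters, any of which could be the honest set. Its average and covariance are
$$\bar x_S\triangleq\frac1h\sum_{i\in S}x_i,\qquad \Sigma_S\triangleq\frac1h\sum_{i\in S}(x_i-\bar x_S)(x_i-\bar x_S)^T .$$

### 2.1 Two Notions of Robustness

**Definition 1.** Let $\lambda$ be either the trace or the largest eigenvalue. The $\lambda$-coefficient of a rule $F$ is the least $\kappa$ such that, for all inputs and all $S$,
$$\|F(x_1,\dots,x_n)-\bar x_S\|^2\le\kappa\,\lambda(\Sigma_S).$$
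We denote it $\kappa_{\rm tr}(F)$ for the trace and $\kappa_{\rm sp}(F)$ for the largest eigenvalue.

Clearly $\kappa_{\rm tr}\le\kappa_{\rm sp}$. The spectral guarantee can be stronger by a factor $d$. A rule knows $f$, but has no information on the scale of the honest vectors.

### 2.2 Skewed Norms

For $M\succeq0$, let $\|y\|_M^2\triangleq y^TMy$. Define $\mathcal M\triangleq\{I\}$ for the trace, and $\mathcal M\triangleq\{M\succeq0:\operatorname{tr}M=1\}$ for the largest eigenvalue. In both cases, every $M\in\mathcal M$ satisfies $M\preceq I$, and every $A\succeq0$ satisfies
$$\lambda(A)=\max_{M\in\mathcal M}\operatorname{tr}(MA),\qquad A\preceq\lambda(A)I.$$

## 3 THE GEOMETRIC MEDIAN IS NOT OPTIMAL

**Proposition 1** (Allouah et al., 2023a). *Every rule satisfies $\kappa_{\rm tr}\ge\kappa_0$.*

A geometric median $\mathrm{GM}$ is any minimizer of $z\mapsto\sum_i\|x_i-z\|$. Its coefficient was known to be at most $4(1+\kappa_0)^2$ (Allouah et al., 2023a). The balance of unit forces gives the exact value.

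**Theorem 1.** *Let $d\ge2$ and $k\triangleq\lfloor n/2\rfloor$. Then $\kappa_{\rm tr}(\mathrm{GM})=k/(h-k)$.*

Both proofs are in Appendix A. For even $n$, this value is $n/f$ times $\kappa_0$. Intuitively, the geometric median forgets distances even among nearby voters, whose vectors should be averaged.

## 4 AN OPTIMALLY ROBUST RULE

### 4.1 The Balanced Median

Let $\mathcal A$ be the set of positive weight vectors $a$ with $\sum_ia_i=h$. For $a\in\mathcal A$ and $p\in\mathbb R^d$, define $\bar x_a\triangleq\frac1h\sum_ia_ix_i$ and
$$\Gamma(a,p)\triangleq\sum_ia_i(x_i-p)(x_i-p)^T,\qquad \Phi(a,p)\triangleq f\log\lambda(\Gamma(a,p))-\sum_i\log a_i .$$
Call the input *degenerate* if $h$ of its vectors coincide.

**Definition 2.** On a degenerate input, the *balanced median* $F_\lambda$ returns the repeated vector. Otherwise, it returns $\bar x_a$ for a minimizer $a\in\mathcal A$ of $\Phi(a,\bar x_a)$.

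**Theorem 2.** *For both choices of $\lambda$, the balanced median is well defined and has $\lambda$-coefficient $\kappa_0$. Hence, for all $n$, $f$ and $d$,*
$$\min_F\kappa_{\rm tr}(F)=\min_F\kappa_{\rm sp}(F)=\frac f{n-2f}.$$

**Interpretation.** Let $p$ be the output on a nondegenerate input, and let $y_i=x_i-p$. Lemma 2 below gives $s>0$ and $M\in\mathcal M$ with $a_i=s/(s+\|y_i\|_M^2)$. Assign to voter $i$ the force
$$\varphi_i\triangleq\frac{\big(2\sqrt s\,y_i,\ \|y_i\|_M^2-s\big)}{s+\|y_i\|_M^2}\in\mathbb R^{d+1}.$$
It has unit length for the skewed seminorm $(y,t)\mapsto(\|y\|_M^2+t^2)^{1/2}$. The equations $\sum a_iy_i=0$ and $\sum a_i=h$ say exactly that
$$\sum_i\varphi_i+(n-2f)\,(0,1)=0 .$$
So the voters' unit forces cancel those of $n-2f$ fictitious voters who pull along the extra dimension. The fictitious voters set the scale $s$. In the spectral case, $M$ lives on the top eigenspace of $\Gamma(a,p)$, so voters are discounted only for deviating along the most polarized directions.

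### 4.2 Proof Techniques

The proof, given in Appendix B, has two steps.

**1. Comparing with every honest set at once.** We state this step with voting rights $\omega_i$, which Section 6 needs.

**Lemma 1.** *Let $y_i\in\mathbb R^d$, $\omega_i>0$, $b>0$, $s>0$ and $M\succeq0$. Put $a_i=s/(s+\|y_i\|_M^2)$, and assume*
$$\sum_i\omega_i(1-a_i)\ge b,\qquad\sum_i\omega_ia_i\,y_iy_i^T\preceq bs\,I.\tag{1}$$
*Then every set $H$ with $\sum_{i\notin H}\omega_i\le b$ satisfies*
$$\Big\|\sum_{i\in H}\omega_iy_i-\sum_i\omega_ia_iy_i\Big\|^2\le b\sum_{i\in H}\omega_i\|y_i\|_M^2 .$$

Call $(s,M)$ *admissible at $p$* if (1) holds with $y_i=x_i-p$, $\omega_i=1$ and $b=f$. In that case, define $p^+\triangleq p+\frac1h\sum_ia_iy_i$. Dividing the conclusion of the lemma by $h^2$ gives, for all $S$,
$$\|p^+-\bar x_S\|^2\le\frac fh\Big(\operatorname{tr}(M\Sigma_S)+\|p-\bar x_S\|_M^2\Big).\tag{2}$$

**2. Finding the skew.** The two conditions in (1) pull $s$ in opposite directions. For the trace, a scalar equation reconciles them. In the spectral case, we must control all directions with a matrix $M$ of trace one. The logarithmic terms of $\Phi$ produce such a matrix.

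**Lemma 2.** *Assume the input is nondegenerate. Then $a\mapsto\Phi(a,\bar x_a)$ has a minimizer on $\mathcal A$, and so does $\Phi(\cdot,p)$ for every $p$. If $a$ minimizes $\Phi(\cdot,p)$ and $s=\lambda(\Gamma(a,p))/f$, then there is $M\in\mathcal M$ such that $a_i=s/(s+\|x_i-p\|_M^2)$ for all $i$. The pair $(s,M)$ is admissible at $p$.*

At the balanced median we have $p^+=p$, and (2) rearranges into Theorem 2.

## 5 COMPUTATION

We do not need to minimize $\Phi$ globally. Since $f/h<1$, inequality (2) shows that iterating $p\mapsto p^+$ contracts the excess error for all sets $S$ simultaneously.

**Theorem 3.** *Let $\eta\in(0,1)$.*

*(a) Some rule with $\kappa_{\rm tr}\le(1+\eta)\kappa_0$ uses $O\big(\frac n{n-2f}\log\frac n\eta\cdot(nd+n\log\frac n\eta)\big)$ arithmetic operations and comparisons.*

*(b) Some rule with $\kappa_{\rm sp}\le(1+\eta)\kappa_0$ runs, on rational inputs, in time polynomial in their bit length and in $\log(1/\eta)$.*

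The proof is in Appendix C.

## 6 APPLICATIONS

Both corollaries are proved in Appendix D.

### 6.1 Heterogeneous Learning

Let the honest workers $i\in S$ have losses $\ell_i$. Assume their average $\ell$ is $L$-smooth, has minimum $\ell^*$, and satisfies, everywhere,
$$\|\nabla\ell\|^2\ge2\mu(\ell-\ell^*),\qquad\frac1h\sum_{i\in S}\|\nabla\ell_i-\nabla\ell\|^2\le G^2+B^2\|\nabla\ell\|^2 .$$
Allouah et al. (2023c) showed that no algorithm has a finite error guarantee once $f/n\ge1/(2+B^2)$. They also showed that robust gradient descent converges if $\kappa B^2<1$. With $\kappa=\kappa_0$, the two conditions meet.

**Corollary 1.** *If $f/n<1/(2+B^2)$, then gradient descent with step $1/L$, aggregated by the balanced median, has iterates $z_t$ satisfying*
$$\ell(z_t)-\ell^*\le\frac{fG^2}{2\mu\,(n-(2+B^2)f)}+\Big(1-\frac\mu L(1-\kappa_0B^2)\Big)^t(\ell(z_0)-\ell^*).$$

### 6.2 Gossip

Now place the voters on a graph with symmetric weights $\omega_{ij}$. Each honest node has malicious neighbors of total weight at most $b$. Let $W$ be the Laplacian of the honest subgraph, with second smallest eigenvalue $\mu_2$ and largest eigenvalue $\mu_{\max}$. Gaucher et al. (2025) showed that contraction cannot be guaranteed over all such graphs when $\mu_2\le2b$. Their implementable rule contracts when $\mu_2>4b$.

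Consider the following update. Node $i$ forms $y_j=x_j-x_i$ from its neighbors' messages. It sets $a_j=s/(s+\|y_j\|^2)$, where $s$ solves $\sum_j\omega_{ij}(1-a_j)=b$. It then moves to $x_i^+=x_i+\tau\sum_j\omega_{ij}a_jy_j$. If the nonzero $y_j$ have total weight at most $b$, it does not move.

**Corollary 2.** *If $\mu_2>2b$ and $0<\tau\le1/\mu_{\max}$, then, with $\bar x$ the honest average and sums over honest nodes,*
$$\sum_i\|x_i^+-\bar x\|^2\le\big(1-\tau(\mu_2-2b)\big)\sum_i\|x_i-\bar x\|^2 .$$

## 7 RELATED WORK

Allouah et al. (2023a) introduced the trace notion, proved the lower bound, and matched it up to constants by nearest-neighbor mixing. Bareilles et al. (2026) formalized the coefficient and studied it for MultiKrum. Paz et al. (2026) studied it for rules on sign vectors. The spectral notion is due to Allouah et al. (2023b); see also Gaucher et al. (2026). For the trace, a rule that is optimal on the line can be applied coordinatewise. No such reduction is available for the spectral notion.

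In robust statistics, Zhu et al. (2022) studied reweightings that reduce the top eigenvalue. Dalalyan and Minasyan (2022) alternate between reweighting and recentering, as does our Theorem 3. Centered clipping (Karimireddy et al., 2021) is a related iteration. Chen et al. (2025) obtained the optimal order of error near $f=n/2$ by sum-of-squares methods. These works do not give the exact constant.

Gupta et al. (2024) proved that high dimension does cost Jung's factor $\sqrt{2d/(d+1)}$ in the error, for small contamination, when the adversary may also delete honest points. Theorem 2 shows that this factor is absent when the target is the average of the honest points that are present.

Several ingredients are classical. For $M=I$, our weights are those of Cauchy and Student M-estimators (Kent and Tyler, 1991), and our equilibrium is a conformal barycenter (Douady and Earle, 1986) with extra mass at infinity. The Cauchy–Schwarz step of Lemma 1 is the $\chi^2$ argument of Chapman and Robbins (1951). Fictitious voters go back to Moulin (1980). The convergence arguments of Section 6 follow the papers cited there, and our contribution is the rule inserted into them.

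## 8 CONCLUSION

The optimal robustness coefficient is $f/(n-2f)$, for the trace and for the largest eigenvalue alike. It is attained by balancing unit forces in one extra dimension, under a skew chosen by the data. Our spectral algorithm solves a semidefinite feasibility problem at each step. Reaching the same constant in nearly linear time remains open, as does the strategyproofness of the balanced median.

# Appendix

**Organization.** Appendices A to D prove the results of Sections 3 to 6, in order. Throughout, $\Delta$ is the smallest distance between two distinct input vectors.

## A PROOFS OF SECTION 3

### A.1 Proof of Proposition 1

Let $e$ be a unit vector. Place $f$ inputs at $e$, $f$ at $-e$, and the rest at $0$. Removing either nonzero group leaves an average $\pm(f/h)e$ and a variance $f(h-f)/h^2$. The output is at distance at least $f/h$ from one of the two averages. Hence $\kappa_{\rm tr}\ge f/(h-f)=\kappa_0$. ∎

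### A.2 Proof of Theorem 1

*Upper bound.* Let $g$ be a geometric median and $r_i=\|x_i-g\|$. Optimality gives forces $u_i$ with $\|u_i\|\le1$, $x_i-g=r_iu_i$ and $\sum_iu_i=0$. Write $\bar x_S-g=De$ with $D\ge0$ and $\|e\|=1$, and put $c_i=e^Tu_i$. Since the forces cancel, $\sum_{i\in S}c_i\le f$.

Let $P=\{i\in S:c_i>0\}$. We claim that $\sum_Pc_i^2\le k$. This is clear if $|P|\le k$. Otherwise,
$$\sum_Pc_i^2\le\sum_Pc_i\le f+(h-|P|)\le n-k-1\le k .$$
Now $hD\le\sum_Pr_ic_i$, so Cauchy–Schwarz gives
$$h^2D^2\le k\sum_Sr_i^2=kh(\operatorname{tr}\Sigma_S+D^2).$$
As $h>k$, this yields $D^2\le\frac k{h-k}\operatorname{tr}\Sigma_S$.

*Lower bound.* Place $n-k$ inputs at $0$ and $k$ inputs near a unit vector $e$. If $n$ is even, then $k\ge2$, and we choose the latter inputs not all on one ray. Their total pull on $0$ has norm less than $n-k$, so $0$ is the unique geometric median.

Let $S$ consist of these $k$ inputs and $h-k$ zeros. As the $k$ inputs tend to $e$, the ratio $\|\bar x_S\|^2/\operatorname{tr}\Sigma_S$ tends to $k/(h-k)$. ∎

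## B PROOFS OF SECTION 4

### B.1 Proof of Lemma 1

Let $w_i=1$ for $i\in H$ and $w_i=0$ otherwise. For any unit vector $u$, Cauchy–Schwarz gives
$$\Big(\sum_i\omega_i(w_i-a_i)\,u^Ty_i\Big)^2\le\Big(\sum_i\omega_ia_i(u^Ty_i)^2\Big)\Big(\sum_i\omega_i\frac{(w_i-a_i)^2}{a_i}\Big).$$
By (1), the first factor is at most $bs$. Since $w_i^2=w_i$ and $1/a_i-1=\|y_i\|_M^2/s$,
$$\frac{(w_i-a_i)^2}{a_i}=w_i\frac{\|y_i\|_M^2}s+(1-w_i)-(1-a_i).$$
Moreover, $\sum\omega_i(1-w_i)\le b\le\sum\omega_i(1-a_i)$. The second factor is therefore at most $\frac1s\sum_H\omega_i\|y_i\|_M^2$. Taking the supremum over $u$ concludes. ∎

### B.2 Proof of Lemma 2

*Existence.* Fix $a\in\mathcal A$ and $p$, and let $j$ be an index of largest weight. By nondegeneracy, $J=\{i:x_i\ne x_j\}$ has at least $f+1$ elements. Let $l\in J$ have the largest weight in $J$. Then
$$\lambda(\Gamma(a,p))\ge\frac{a_l}d\big(\|x_j-p\|^2+\|x_l-p\|^2\big)\ge\frac{a_l\Delta^2}{2d}.$$
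Choose an index of smallest weight, and $f$ other indices in $J$. Bounding all remaining weights by $h$ gives $\prod_ia_i\le h^{n}a_l^f\min_ia_i$. Therefore
$$\Phi(a,p)\ge-\log\min_ia_i-C,$$
with $C$ independent of $a$ and $p$. Both functions in the lemma are thus continuous on $\mathcal A$ and tend to $+\infty$ at its boundary. So they attain their minima.

*Optimality conditions.* Let $a$ minimize $\Phi(\cdot,p)$. Put $y_i=x_i-p$ and $\Lambda=\lambda(\Gamma(a,p))=fs$. We have $t/\Lambda\ge1+\log t-\log\Lambda$ for all $t>0$, with equality at $t=\Lambda$. Hence $a$ also minimizes over $\mathcal A$ the convex function
$$a'\mapsto\frac1s\max_{M\in\mathcal M}\sum_ia_i'\|y_i\|_M^2-\sum_i\log a_i'.$$
The set $\mathcal M$ is compact and convex, and the inner sum is bilinear in $(a',M)$. So the subgradients of the maximum are the vectors $(\|y_i\|_M^2)_i$ for maximizing $M$. Thus there are $M\in\mathcal M$ and a multiplier $\nu$ with
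$$\sum_ia_i\|y_i\|_M^2=\Lambda,\qquad\frac1{a_i}=\nu+\frac{\|y_i\|_M^2}s\quad\text{for all }i .$$
Multiplying by $a_i$ and summing gives $n=\nu h+f$, so $\nu=1$. This is the claimed formula for $a_i$. Finally, $\sum_i(1-a_i)=f$ and $\Gamma(a,p)\preceq\Lambda I=fsI$, which is (1). ∎

### B.3 Proof of Theorem 2

Let $p$ be the output, fix $S$, and write $D=\|p-\bar x_S\|$. It suffices to prove
$$hD^2\le f\big(\lambda(\Sigma_S)+D^2\big).\tag{3}$$
Indeed, (3) rearranges to $D^2\le\kappa_0\lambda(\Sigma_S)$, and Proposition 1 gives the matching lower bound.

*Degenerate input.* Write $\bar x_S-p=Du$ with $\|u\|=1$. The sum $hD=\sum_Su^T(x_i-p)$ has at most $f$ nonzero terms. By Cauchy–Schwarz, $h^2D^2\le fh(u^T\Sigma_Su+D^2)$, which implies (3).

*Nondegenerate input.* Let $a$ be the minimizer in Definition 2, so that $p=\bar x_a$. For every $a'\in\mathcal A$ we have $\Gamma(a',p)\succeq\Gamma(a',\bar x_{a'})$. Therefore
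$$\Phi(a',p)\ge\Phi(a',\bar x_{a'})\ge\Phi(a,p).$$
Lemma 2 then gives a pair $(s,M)$, admissible at $p$, with $M\in\mathcal M$ and weights $a$. Since $\sum_ia_i(x_i-p)=0$, we have $p^+=p$. Inequality (2), together with $M\preceq I$ and $\operatorname{tr}(M\Sigma_S)\le\lambda(\Sigma_S)$, gives (3). ∎

## C PROOF OF THEOREM 3

### C.1 The Iteration

Let $p_0$ be a coordinatewise median. If $h$ inputs equal $p_0$, return it. This happens exactly when the input is degenerate, and (3) then applies. Assume from now on that the input is nondegenerate.

Fix $S$, and write $V=\lambda(\Sigma_S)$ and $e_t=\|p_t-\bar x_S\|^2$. Since $h>n/2$, each coordinate of $p_0$ lies within the range of that coordinate over $S$. As $\Sigma_S$ has rank at most $h$, we get $e_0\le h\operatorname{tr}\Sigma_S\le n^2V$.

Let $\gamma=\eta/(4n)$ and $q=(1+\gamma)f/h$. Below, we compute $p_{t+1}$ from $p_t$, independently of $S$, so that
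$$e_{t+1}\le q\,(V+e_t).\tag{4}$$
Because $\gamma f\le\eta/8$ and $h-f\ge1$, we have
$$1-q\ge\frac78\cdot\frac{h-f}h,\qquad\frac q{1-q}\le\frac{1+\gamma}{1-\eta/8}\,\kappa_0\le\Big(1+\frac\eta2\Big)\kappa_0 .$$
Take $T=\lceil\log(2n^3/\eta)/(1-q)\rceil=O(\frac n{n-2f}\log\frac n\eta)$. Using $\kappa_0\ge1/n$, we obtain
$$e_T\le\frac q{1-q}V+q^Tn^2V\le(1+\eta)\kappa_0V .$$

It remains to implement one step from a point $p$. Let $y_i=x_i-p$, and let $r$ be the $h$-th smallest of the values $\|y_i\|^2$. The $h$ nearest inputs are not all equal, so $r\ge\Delta^2/4$.

### C.2 One Step for the Trace

The function $\psi(s)=\sum_i\|y_i\|^2/(s+\|y_i\|^2)$ is decreasing, and $|s\psi'(s)|\le n/4$. At least $f+1$ of the values $\|y_i\|^2$ are at least $r$, so $\psi(r/f)\ge f$. At least $h$ of them are at most $r$, so $\psi(hr/\gamma)\le f+\gamma$. Bisection between these two points finds $s$ with $f\le\psi(s)\le f+\gamma$ in $O(\log(n/\gamma))$ evaluations.

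The weights $a_i=s/(s+\|y_i\|^2)$ satisfy $\sum(1-a_i)=\psi(s)$ and $\sum a_i\|y_i\|^2=s\psi(s)$. So the pair $((1+\gamma)s,(1+\gamma)I)$, which yields the same weights, is admissible. Inequality (2) gives (4). The step costs $O(nd+n\log(n/\eta))$, which proves (a).

### C.3 One Step for the Largest Eigenvalue

Let $\beta=\gamma/5$ and $d_i=s+y_i^TMy_i$. Let $K$ be the set of pairs $(s,M)$ such that
$$\frac r{fd}\le s\le2\sum_i\|y_i\|^2,\quad M\succeq0,\quad\operatorname{tr}M\le1+\beta,\quad\sum_i\frac{s^2}{d_i}\le hs,\quad\sum_i\frac{y_iy_i^T}{d_i}\preceq fI .$$
The last two constraints are exactly (1). The set $K$ is convex, since $s^2/d_i$ and $1/d_i$ are convex functions. It has a polynomial-time separation oracle: a violated matrix inequality yields a rational witness vector by Gaussian elimination, and a violated convex scalar inequality yields a cut by its gradient.

We now show that $K$ contains a ball that is not too small. Let $(s^*,M^*)$ be given by Lemma 2. Its weights are at most $1$ and sum to $h$. Hence the weights outside the $h-1$ nearest inputs sum to at least $1$, which gives
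$$r/d\le fs^*\le\sum_i\|y_i\|^2 .$$
Suppose that $s^*\le s\le(1+\beta/2)s^*$, $M\succeq(1+\beta/2)M^*$ and $\operatorname{tr}M\le1+\beta$. Compared with $(s^*,M^*)$, no $d_i$ decreases and no weight $s/d_i$ increases. So $(s,M)\in K$. In particular, $K$ contains the ball of radius $\frac\beta4\min(s^*,1/d)$ centered at
$$\Big((1+\tfrac\beta4)s^*,\ (1+\tfrac\beta2)M^*+\tfrac\beta{4d}I\Big).$$

Given a separation oracle, the ellipsoid method finds a point of a convex set in time polynomial in the dimension and in the bit lengths of an outer and an inner radius (Grötschel et al., 1988). It thus finds a point of $K$ in polynomial time. By (2),
$$\|p^+-\bar x_S\|^2\le(1+\beta)\frac fh(V+e_t).$$

To control bit lengths, obtain $p_{t+1}$ by rounding $p^+$ to a fixed grid, with error $\xi$ satisfying $\xi^2\le\beta^2\frac fh\cdot\frac{\Delta^2}{2hd}$. Nondegeneracy gives $V\ge\Delta^2/(2hd)$, so
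$$e_{t+1}\le(1+\beta)\|p^+-\bar x_S\|^2+(1+1/\beta)\xi^2\le(1+5\beta)\frac fh(V+e_t).$$
This is (4). The iterates stay bounded by (4) and lie on the grid, so they have polynomial bit length. This proves (b). ∎

## D PROOFS OF SECTION 6

### D.1 Proof of Corollary 1

Let $g$ be the aggregate at $z_t$, and let $\nabla=\nabla\ell(z_t)$. Smoothness and Theorem 2 give
$$\ell(z_{t+1})-\ell(z_t)\le\frac{\|g-\nabla\|^2-\|\nabla\|^2}{2L}\le\frac{\kappa_0G^2-(1-\kappa_0B^2)\|\nabla\|^2}{2L}.$$
The condition $f/n<1/(2+B^2)$ is equivalent to $\kappa_0B^2<1$. Substitute $\|\nabla\|^2\ge2\mu(\ell(z_t)-\ell^*)$ and unroll the recursion. Its fixed point is $\kappa_0G^2/(2\mu(1-\kappa_0B^2))$, which equals the first term of the bound. ∎

### D.2 Proof of Corollary 2

Translate so that $\bar x=0$, and stack the honest vectors as the rows of $X$. Write $X^+=(I-\tau W)X+\tau E$. Each row of $E$ satisfies
$$\|E_i\|^2\le b\sum_{j\text{ honest}}\omega_{ij}\|x_j-x_i\|^2 .$$
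If node $i$ solves for $s$, this is Lemma 1 with $M=I$, whose second condition holds because $\sum_j\omega_{ij}a_j\|y_j\|^2=sb$. Otherwise it follows from Cauchy–Schwarz. Summing over $i$ gives $\|E\|_F^2\le2bQ$, where $Q=\operatorname{tr}(X^TWX)\ge\mu_2\|X\|_F^2$.

Let $X_k$ and $E_k$ now denote components in an orthonormal eigenbasis of $W$. For $k\ge2$ we have $0<\tau\mu_k\le1$, so convexity gives
$$\|(1-\tau\mu_k)X_k+\tau E_k\|^2\le(1-\tau\mu_k)\|X_k\|^2+\frac\tau{\mu_2}\|E_k\|^2 .$$
The same bound holds for $k=1$, since $X_1=0$ and $\tau\le1/\mu_2$. Summing over $k$,
$$\|X^+\|_F^2\le\|X\|_F^2-\tau\Big(1-\frac{2b}{\mu_2}\Big)Q\le\big(1-\tau(\mu_2-2b)\big)\|X\|_F^2 .\qquad∎$$
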